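# Consensus Without Branching in a Quantum Universe of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Darwinism attributes the agreement between observers to redundant records, whose signature is a plateau in the mutual information between a system and fragments of its environment. Quantitative derivations of that agreement have assumed a branching state, or records already known to be classical. We derive it for arbitrary states from entropies alone. If two fragments together know only $\eta$ bits more about the system than each knows separately, there are local measurements after which both observers assign it the same, correct state, with error $O(\eta)$. If three fragments each miss at most $\epsilon$ bits, the assigned state can be taken pure, with error $O(\epsilon)$. If two of them also share little beyond what they know about the system, an orthonormal pointer basis follows. The constants are explicit and independent of every Hilbert space dimension. Solvable models show that the linear rates in $\eta$ and $\epsilon$ are optimal, and that a vanishing *relative* information deficit guarantees none of these conclusions.

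## I. Introduction

Observers seldom touch the objects they describe. According to Quantum Darwinism [1,2], they read the imprints that a system $\mathcal S$ leaves on its environment $\mathcal E$, and they agree because the imprints are redundant. Redundancy is usually diagnosed by the classical plateau: the mutual information between $\mathcal S$ and a fragment $\mathcal F$ of $\mathcal E$ levels off near the entropy $H_{\mathcal S}$ of the system.

Touil, Yan and Zurek [3] made the link between the plateau and consensus quantitative. They considered decohered branching states,

$$|\Psi\rangle=\sum_n\sqrt{q_n}\,|s_n\rangle|\mathcal F_n\rangle|\mathcal F'_n\rangle|\mathcal E_n\rangle, \tag{1}$$

and proved that two fragments which each hold nearly $H_{\mathcal S}$ bits about $\mathcal S$ share nearly $H_{\mathcal S}$ bits with one another. However, Eq. (1) already contains a pointer basis and a classical label common to all fragments. This form is generally lost when the subsystems of $\mathcal E$ interact. We therefore ask whether the plateau itself forces such a label to exist, and whether observers can read it.

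Mutual information need not be classically accessible [4], so most earlier answers add accessibility as a hypothesis. Strong Quantum Darwinism does so exactly [5]. Girolami *et al.* [6] bound the agreement between measurement outcomes when the accessible information is nearly complete, but they deduce accessibility from entropies only when the plateau is exactly flat. Reference [7] obtains approximate branching from small discord together with decoherence in a pointer basis. Gu [8] gives robust bounds in terms of the errors of given readouts. Hayashi and Zhao [9] show that two exact Markov conditions produce a common classical label. This is the two-fragment, zero-error case of our first theorem.

Generic theorems [10,11] make no assumption on the state. They show that most small fragments are nearly separable from $\mathcal S$, with a common ensemble of system states. They do not say that an observer can identify a member of the ensemble, and their trace-norm errors grow with the dimension. This dependence is a real obstacle, because one small conditional mutual information is compatible with a constant distance from all separable states [12]. Yang [13] recently proved a dimension-independent separability bound for the conditional entanglement of mutual information. A plateau does not control that quantity (Sec. VI).

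Here we obtain consensus about measurement outcomes with no structural assumption and no dependence on dimension. We first restate the information deficits for arbitrary states. We then prove three theorems, which yield in turn a common state, a common pure state, and a pointer basis. Finally, we use solvable models to test the rates and the hypotheses.

## II. Information deficits in arbitrary states

All Hilbert spaces are finite dimensional, states may be mixed, and entropies are in bits. The information deficit $\delta$ of a fragment is defined by $I(\mathcal S:\mathcal F)=(1-\delta)H_{\mathcal S}$. The number of missing bits is thus

$$\delta H_{\mathcal S}=H_{\mathcal{SF}}-H_{\mathcal F}=H(\mathcal S|\mathcal F).$$

It cannot increase when the fragment grows. For disjoint fragments, strong subadditivity also gives

$$H(\mathcal S|\mathcal F)+H(\mathcal S|\mathcal F')\ge0, \tag{2}$$

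with equality when $\mathcal{SFF'}$ is pure.

Let $\delta,\delta',\tilde\delta$ be the deficits of $\mathcal F$, $\mathcal F'$ and $\mathcal{FF'}$. Expanding the entropies shows that every state obeys

$$I(\mathcal F:\mathcal F')=(1-\delta-\delta'+\tilde\delta)H_{\mathcal S}+\gamma. \tag{3}$$

Here $\gamma=I(\mathcal F:\mathcal F'|\mathcal S)=H_{\mathcal{SF}}+H_{\mathcal{SF'}}-H_{\mathcal{SFF'}}-H_{\mathcal S}\ge0$ involves no measurement on $\mathcal S$. Theorem 1 of Ref. [3] is Eq. (3) for decohered branching states, which have $\gamma=0$. For other states, Eq. (3) alone says nothing about what observers find.

For disjoint fragments $\mathcal F_1,\dots,\mathcal F_R$ with union $\mathcal G$, we define the *rise of the plateau*,

$$\eta=\frac1R\sum_{i=1}^R\eta_i,\qquad \eta_i=I(\mathcal S:\mathcal G)-I(\mathcal S:\mathcal F_i). \tag{4}$$

For two fragments $\eta=\frac12(\delta+\delta'-2\tilde\delta)H_{\mathcal S}$. If they are typical, this is the information gained by doubling the fragment size. It does not refer to the height of the plateau.

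We compare states using the fidelity $\mathrm{Fid}(\rho,\tau)=\|\rho^{1/2}\tau^{1/2}\|_1^2$ and the purified distance $P=\sqrt{1-\mathrm{Fid}}$. The latter is a metric, bounds the trace distance from above, and does not increase under channels [14]. By Minkowski's inequality, its root-mean-square average also obeys the triangle inequality. For a pure state $\phi$, $P^2(\rho,\phi)=1-\langle\phi|\rho|\phi\rangle$. Monotonicity under a binary measurement gives

$$\big|\sqrt{\mathrm{tr}\,\Lambda\rho}-\sqrt{\mathrm{tr}\,\Lambda\tau}\big|\le P(\rho,\tau)\quad\text{for }0\le\Lambda\le\mathbb 1. \tag{5}$$

Averages over measurement outcomes are denoted by $\mathbb E$.

## III. A flat plateau imposes consensus

Agreement alone is easy to arrange: observers who ignore their data all assign $\rho_{\mathcal S}$ to the system. We therefore also require each observer's assignment to be *complete*, in the sense that nothing left in any of the fragments can revise it.

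Suppose observer $i$ measures a POVM $\{M^i_x\}$ on $\mathcal F_i$ and finds $x$ with probability $p_x$. The state of $\mathcal{SG}$ becomes $\rho^{i,x}=(M^i_x)^{1/2}\rho\,(M^i_x)^{1/2}/p_x$. If the observer then assigns the state $\omega_x$ to $\mathcal S$, the error is

$$\kappa_i=\sum_xp_x\,P^2\big(\rho^{i,x}_{\mathcal{SG}},\ \omega_x\otimes\rho^{i,x}_{\mathcal G}\big). \tag{6}$$

**Theorem 1.** *Let $\rho$ be any state of $\mathcal{SF}_1\cdots\mathcal F_R$, with $R\ge2$. There are POVMs $\{M^i_x\}$ on the fragments, with the same outcomes and probabilities $p_x$, and a single list of states $\omega_x$ of $\mathcal S$, such that:*

*(a) The assignments are complete: $\frac1R\sum_i\kappa_i\le8\eta$.*

*(b) The observers agree: $\mathbb E\,P^2(\omega_{x_i},\omega_{x_j})\le2(\kappa_i+\kappa_j)$ for $i\neq j$. The average over pairs is therefore at most $32\eta$.*

*(c) Some state $\tau$, separable between $\mathcal S$ and $\mathcal G$, has $P^2(\rho,\tau)\le3.1\,\eta$.*

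*The POVMs depend only on the state $\rho_{\mathcal G}$ of the fragments.*

To prepare the proof, assume for now that $\rho>0$. Write $\sigma=\rho_{\mathcal G}$ and $\sigma_i=\rho_{\mathcal F_i}$, and leave identity factors implicit. For operators on $\mathcal G$ define the inner product

$$\langle X,Y\rangle=\mathrm{tr}\,X^\dagger\sigma^{1/2}Y\sigma^{1/2}.$$

For operators on $\mathcal F_i$ define $\langle\cdot,\cdot\rangle_i$ in the same way, using $\sigma_i$. The Petz recovery map in the Heisenberg picture [15,16] is

$$\Phi_i(X)=\sigma_i^{-1/2}\,\mathrm{tr}_{\mathcal G\setminus\mathcal F_i}\big(\sigma^{1/2}X\sigma^{1/2}\big)\,\sigma_i^{-1/2}.$$

It is unital and completely positive, and it preserves expectations in $\sigma$. For $A$ on $\mathcal F_i$ we have $\langle A,X\rangle=\langle A,\Phi_iX\rangle_i$, and hence

$$\langle\Phi_iY,X\rangle=\langle\Phi_iY,\Phi_iX\rangle_i. \tag{7}$$

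As a map on the operators of $\mathcal G$, $\Phi_i$ is therefore self-adjoint and positive semidefinite. Its eigenvalues are at most 1, because it does not increase the operator norm. Thus

$$T=\frac1R\sum_i\Phi_i$$

is self-adjoint with spectrum in $[0,1]$.

We use the same inner products for operators that also act on $\mathcal S$, and let all maps act trivially on $\mathcal S$. The state is then represented by the unit vector

$$Q=\sigma^{-1/4}\rho^{1/2}\sigma^{-1/4}\ge0.$$

On a flat plateau, $T$ nearly fixes this vector.

**Lemma 1.** $\ 1-\langle Q,TQ\rangle\le\frac{4\ln2}{\pi}\,\eta$.

The proof is in the supplementary material. The next lemma is the central step. It shows that a *single measurement* captures everything that $T$ nearly fixes. For a POVM $M=\{M_x\}$ on $\mathcal G$ with $p_x=\mathrm{tr}\,\sigma M_x>0$, put

$$\Pi_M(X)=\sum_x\frac{\langle M_x,X\rangle}{p_x}\,M_x .$$

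**Lemma 2.** *There is a POVM $M$, determined by $\sigma$, such that $\Pi_M\ge f(T)$ with respect to $\langle\cdot,\cdot\rangle$, where*

$$f(\theta)=\frac{R\theta^2-1}{(R-1)\theta}\ \text{ for }\theta>R^{-1/2},\qquad f(\theta)=0\ \text{ otherwise.}$$

*The number of its outcomes is bounded in terms of $\dim\mathcal G$.*

The measurement is recursive. Each observer reconstructs $\mathcal G$ from their own fragment, and performs on the reconstruction the measurement that all observers made in the previous round. We analyze the resulting tree with a second-moment estimate of the Kesten–Stigum type [17]. Branching circuits have been studied as models of Quantum Darwinism [18], and the passage from unlimited cloning to measurement is familiar from Ref. [19]. Here the tree is built from the given state, and it is what removes the dimension.

*Proof.* Let $M^{(0)}$ be an informationally complete POVM on $\mathcal G$, and define

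$$M^{(t)}_{x_1\dots x_R}=\Phi_1\big(M^{(t-1)}_{x_1}\big)\otimes\cdots\otimes\Phi_R\big(M^{(t-1)}_{x_R}\big).$$

Every Hermitian $X$ can be written as $\sum_xz^{(0)}_xM^{(0)}_x$, with real coefficients that depend linearly on $X$. Set $z^{(t)}_{x_1\dots x_R}=\frac1R\sum_iz^{(t-1)}_{x_i}$. By induction,

$$\sum_xz^{(t)}_xM^{(t)}_x=T^tX. \tag{8}$$

Let $m_t$ be the second moment of $z^{(t)}$ in the state $\sigma$. Then $m_0\le K\langle X,X\rangle$, with a finite constant $K$ that may depend on $\sigma$ and on the dimension.

Each $x_i$ has the outcome distribution of $M^{(t-1)}$, so the diagonal terms of $m_t$ sum to $m_{t-1}/R$. For the other terms we use the inequality

$$|\mathrm{tr}\,\sigma AB|^2\le\langle A,A\rangle_i\,\langle B,B\rangle_j \tag{9}$$

for $A$ on $\mathcal F_i$ and $B$ on $\mathcal F_j$, $i\ne j$. It is proved in the supplementary material. With $W=T^{t-1}X$, Eqs. (7)–(9) give

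$$\mathbb E\,z^{(t-1)}_{x_i}z^{(t-1)}_{x_j}=\mathrm{tr}\,\sigma\,\Phi_i(W)\Phi_j(W)\le\tfrac12\langle W,(\Phi_i+\Phi_j)W\rangle .$$

Summing over $i\ne j$, we obtain

$$m_t\le\frac{m_{t-1}}R+\frac{R-1}R\langle X,T^{2t-1}X\rangle. \tag{10}$$

Now fix a Hermitian $A$ on $\mathcal G$ and put $Y=f(T)A$. This vector lies in the spectral subspace where $T>R^{-1/2}$, on which $T$ is invertible. Let $\theta_*$ be the smallest eigenvalue there. For a given depth $t$, choose $X=T^{-t}Y$ and iterate Eq. (10):

$$m_t\le\frac{K\langle Y,Y\rangle}{(R\theta_*^2)^t}+\frac{R-1}R\sum_{n=0}^{\infty}R^{-n}\langle Y,T^{-2n-1}Y\rangle .$$

The first term, the only one containing $K$, vanishes as $t\to\infty$. The second is a geometric series equal to $\langle Y,f(T)^{-1}Y\rangle=\langle A,f(T)A\rangle$.

By Eq. (8), $\sum_xz^{(t)}_xM^{(t)}_x=Y$. Applying $a^2/p\ge2za-pz^2$ to each outcome gives

$$\langle A,\Pi_{M^{(t)}}A\rangle\ge2\langle A,Y\rangle-m_t\ge\langle A,f(T)A\rangle-o(1). \tag{11}$$

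The measurements $M^{(t)}$ do not depend on $A$.

It remains to take the limit. The pair $(\mathbb 1,\Pi_M)$ is the average, with weights $p_x$, of the pairs $(B,\langle B,\cdot\rangle B)$ with $B=M_x/p_x$. Such pairs, with $B\ge0$ and $\mathrm{tr}\,\sigma B=1$, form a compact set, whose convex hull is also compact. By Carathéodory's theorem, each point of the hull with first entry $\mathbb 1$ comes from a POVM with a bounded number of outcomes. Hence a subsequence of $\Pi_{M^{(t)}}$ converges to some $\Pi_M$.

Equation (11) proves the claim on Hermitian operators. Both maps are self-adjoint and preserve Hermiticity, so the claim extends to all operators, including those that also act on $\mathcal S$. ∎

The last lemma converts these inner products into distances between states. It is also proved in the supplementary material.

**Lemma 3.** *Let $\{L_x\}$ be a POVM on $\mathcal G$ and let $q_x\ge0$ act on $\mathcal S$. Put $\hat q=\sum_xq_x\otimes L_x$ and $v=\sum_x(\mathrm{tr}\,\sigma L_x)(\mathrm{tr}\,q_x^2)$. Then*

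$$\sum_x\big\|L_x^{1/2}(\rho^{1/2}-q_x\otimes\sigma^{1/2})\big\|_2^2\le\big(1+\tfrac1{\sqrt2}\big)\big(1+v-2\langle Q,\hat q\rangle\big), \tag{12}$$

$$\langle Q,\hat q\rangle^2\le v\max_{\tau\ \mathrm{separable}}\mathrm{Fid}(\rho,\tau). \tag{13}$$

*Proof of Theorem 1.* Take $M$ from Lemma 2 and set $M^i_x=\Phi_i(M_x)$. These are POVMs on $\mathcal F_i$, and all have probabilities $p_x=\mathrm{tr}\,\sigma M_x$.

(a) Define

$$q_x=p_x^{-1}\,\mathrm{tr}_{\mathcal G}\big(\sigma^{1/2}M_x\sigma^{1/2}\,TQ\big)\ge0,\qquad \omega_x=q_x^2/\mathrm{tr}\,q_x^2,$$

with $\omega_x$ arbitrary if $q_x=0$. Then $\sum_xq_x\otimes M_x=\Pi_MTQ$, and $v=\sum_xp_x\mathrm{tr}\,q_x^2=\langle TQ,\Pi_MTQ\rangle$.

Put $a=(M^i_x)^{1/2}\rho^{1/2}$ and $b=(M^i_x)^{1/2}(q_x\otimes\sigma^{1/2})$. We have $aa^\dagger=p_x\rho^{i,x}_{\mathcal{SG}}$, while $bb^\dagger$ is proportional to $\omega_x\otimes\rho^{i,x}_{\mathcal G}$. By Uhlmann's theorem, $|\mathrm{tr}\,a^\dagger b|^2\le\|a\|_2^2\|b\|_2^2\,\mathrm{Fid}$, where the fidelity is between these two states. It follows that $\|a-b\|_2^2\ge p_x(1-\mathrm{Fid})$.

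Thus $\kappa_i$ is at most the left side of Eq. (12) for $L_x=M^i_x$. In that case $\hat q=\Phi_i\Pi_MTQ$, and the average of $\langle Q,\hat q\rangle$ over $i$ equals $v$. Therefore

$$\frac1R\sum_i\kappa_i\le\big(1+\tfrac1{\sqrt2}\big)(1-v).$$

Lemma 2 gives $v\ge\langle Q,T^2f(T)Q\rangle$. On $[0,1]$,

$$\theta^2f(\theta)\ge\frac{R\theta^3-\theta}{R-1}\ge1-\frac{3R-1}{R-1}(1-\theta)\ge1-5(1-\theta),$$

since the cubic is convex and lies above its tangent at 1. Lemma 1 now gives (a), with constant $(1+2^{-1/2})\,20\ln2/\pi<8$.

(b) Measure $M^j$ on both states in Eq. (6) and discard $\mathcal G$. The outcome $x_j$ has the same distribution in the two states. Monotonicity of the fidelity and Jensen's inequality give $\mathbb E\,P^2(\rho_{\mathcal S|x_ix_j},\omega_{x_i})\le\kappa_i$. The same holds with $i$ and $j$ exchanged, and the triangle inequality gives (b).

(c) Apply Eq. (13) with $L=M$, and with $q_x$ defined as above but from $Q$ in place of $TQ$. Then $\langle Q,\hat q\rangle=v=\langle Q,\Pi_MQ\rangle$, so some separable $\tau$ has $\mathrm{Fid}(\rho,\tau)\ge\langle Q,f(T)Q\rangle$. The function $f$ is concave on $[R^{-1/2},1]$, where it rises from 0 to 1. Hence, on all of $[0,1]$,

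$$f(\theta)\ge1-\frac{1-\theta}{1-R^{-1/2}}\ge1-(2+\sqrt2)(1-\theta).$$

Lemma 1 gives (c), with constant $(2+\sqrt2)\,4\ln2/\pi<3.1$.

If $\rho$ is singular, mix it with a vanishing fraction of the maximally mixed state. The number of outcomes stays bounded, so the local POVMs converge along a subsequence chosen from $\rho_{\mathcal G}$ alone. The states $\omega_x$ and $\tau$ converge along a further subsequence. All quantities in the theorem are continuous, including at $p_x=0$, where the term in Eq. (6) is bounded by $p_x$. ∎

Two fragments are thus enough. Nothing has been assumed about the dynamics, the typicality of the fragments, or the other correlations between them.

## IV. Sufficient information singles out a pure state

A low plateau describes a partial record, and the states $\omega_x$ may then be mixed. We now show that a plateau at the height $H_{\mathcal S}$ lets every observer name a pure state of the system.

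**Theorem 2.** *In any state, let $R\ge3$ disjoint fragments satisfy $I(\mathcal S:\mathcal F_i)\ge H_{\mathcal S}-\epsilon$. Each fragment then admits a POVM, with a pure state $\phi^i_x$ of $\mathcal S$ attached to each outcome, such that*

$$\mathbb E\,\langle\phi^i_{x_i}|\rho_{\mathcal S|x_i}|\phi^i_{x_i}\rangle\ge1-6.2\,\epsilon, \tag{14}$$

$$\mathbb E\,|\langle\phi^i_{x_i}|\phi^j_{x_j}\rangle|^2\ge1-24.8\,\epsilon\qquad(i\ne j). \tag{15}$$

*Proof.* Let $|\Psi\rangle$ be a purification and fix $i\ne j$. Let $\mathcal K$ be everything outside $\mathcal{SF}_i\mathcal F_j$, including the purifying system. It contains a third fragment, so $H(\mathcal S|\mathcal K)\le\epsilon$. By the equality case of Eq. (2),

$$H(\mathcal S|\mathcal F_j\mathcal K)=-H(\mathcal S|\mathcal F_i)\ge-\epsilon.$$

The pair $\mathcal F_j,\mathcal K$ therefore has $\eta\le2\epsilon$. By Theorem 1(c), $\rho_{\mathcal{SF}_j\mathcal K}$ has fidelity at least $1-6.2\epsilon$ with a mixture $\sum_xw_x\,\phi^i_x\otimes g_x$ of pure product states.

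We convert this into a measurement by the Uhlmann argument of Ref. [20]. Purify the mixture as $|\tau\rangle=\sum_x\sqrt{w_x}|\phi^i_x\rangle|g_x\rangle|x\rangle$, adding terms of zero weight if necessary. There is an isometry $V$ from $\mathcal F_i$ to the register $x$ with $|\langle\tau|V|\Psi\rangle|^2\ge1-6.2\epsilon$. The projector $\sum_x\phi^i_x\otimes|x\rangle\langle x|$ fixes $|\tau\rangle$, so its expectation in $V|\Psi\rangle$ is at least as large. This is Eq. (14) for the POVM $V^\dagger|x\rangle\langle x|V$.

Equation (14) is linear in the conditional state, so it still holds with $\rho_{\mathcal S|x_ix_j}$ in place of $\rho_{\mathcal S|x_i}$. The triangle inequality through this state gives Eq. (15). ∎

With only two observers, the rest of a pure universe can serve as the third fragment. In the notation of Eq. (3), one may then take $\epsilon=H_{\mathcal S}\max(\delta,\delta',-\tilde\delta)$. The three deficits used in Ref. [3] thus control the agreement of actual outcomes in every state.

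Theorem 2 also bounds the accessible information. A state whose largest eigenvalue is $1-k$ has entropy at most $h(k)+k\log_2d_{\mathcal S}$, where $h$ is the binary entropy and $d_{\mathcal S}=\dim\mathcal S$. By concavity, for $6.2\epsilon\le\frac12$ each observer's outcome carries at least

$$H_{\mathcal S}-h(6.2\epsilon)-6.2\,\epsilon\log_2d_{\mathcal S}$$

bits about the system. This supplies an approximate form of the implication from entropies to accessibility, which Ref. [6] established at zero deficit.

## V. Pointer states from consensus

The states $\phi^i_x$ need not be orthogonal. Orthogonality follows when the remainder $\gamma$ in Eq. (3) is small, that is, when the consensus formula of Ref. [3] holds approximately.

**Theorem 3.** *Under the hypotheses of Theorem 2, let $\gamma=I(\mathcal F_1:\mathcal F_2|\mathcal S)$. There is an orthonormal basis $\{|s_n\rangle\}$ of $\mathcal S$ such that every observer, measuring only their own fragment, predicts the result of a measurement in this basis with error probability*

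$$e_i\le\big(57\sqrt\epsilon+6\sqrt\gamma\big)^2 .$$

The proof is given in the supplementary material. Equations (2) and (3) imply

$$\gamma\le I(\mathcal F_1:\mathcal F_2)-H_{\mathcal S}+3\epsilon.$$

It is therefore enough that one pair of fragments share not much more than $H_{\mathcal S}$ bits.

Let the observers write their predictions coherently into memories. By the union bound, the purified state then has fidelity at least $1-\sum_ie_i$ with a state of the form $\sum_n\sqrt{q_n}|s_n\rangle|n\rangle^{\otimes R}|\mathcal E_n\rangle$, where $\mathcal E$ includes the fragments. This is a robust converse to Theorem 1 of Ref. [3]. There, branches labeled by pointer states imply the entropic signature of consensus. Here, that signature implies the branches. We do not claim that $|\mathcal E_n\rangle$ factorizes.

## VI. Consensus and its absence in simple models

*The `c-maybe` model.* In this model [21], a qubit is recorded by environment qubits whose two conditional states have overlap $s$. Take equal branch weights, complete decoherence, and fragments of $m$ qubits. Then $\gamma=0$ and, for large $m$,

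$$\epsilon=1-h\big(\tfrac{1+s^m}2\big)\simeq\frac{s^{2m}}{2\ln2}.$$

All conditional states of $\mathcal S$ are diagonal. The smallest possible error in Theorems 2 and 3 is therefore the Helstrom error $\frac12(1-\sqrt{1-s^{2m}})\simeq s^{2m}/4$. Neither theorem can hold with a higher power of $\epsilon$.

*Two Bell pairs.* Let $\mathcal S$ consist of two qubits, one maximally entangled with each of two fragments (see, e.g., Ref. [8]). Then $\delta=\delta'=0$, but neither observer can name a pure state with fidelity above $1/2$. Theorem 2 needs its third fragment.

*An antisymmetric universe.* Let $\mathcal S$ and $d-1$ environment subsystems, each of dimension $d$, be in the totally antisymmetric state [12]. Any $k$ of them are maximally mixed on the range of the antisymmetrizer $A_k$, of dimension $\binom dk$. For a fragment of $m$ subsystems,

$$H_{\mathcal S}=\log_2d,\qquad H(\mathcal S|\mathcal F)=\log_2\frac{d-m}{m+1}.$$

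For a unit vector $\phi$ of $\mathcal S$, let $n_\phi$ count how many of $k$ other subsystems are in the state $\phi$. Then

$$\langle\phi|A_{k+1}|\phi\rangle=\frac{(\mathbb 1-n_\phi)A_k}{k+1}\le\frac{A_k}{k+1}. \tag{16}$$

Consequently the left side of Eq. (14) is at most $\binom dm/\big[(m+1)\binom d{m+1}\big]=1/(d-m)$, for every measurement.

Take $d=Rm+1$, with $R\ge3$ fixed and $m\to\infty$. Each of the $R$ fragments misses fewer than $\log_2(R-1)$ bits, so $\delta\to0$. Yet the fidelity of any pure-state assignment tends to zero. Without branching, the deficit must be small *in bits*, and not merely as a fraction of $H_{\mathcal S}$. The case $R=3$ shows that Theorem 2 has no nontrivial dimension-independent analogue at $\epsilon=1$.

Next take two fragments, with $m$ fixed and $d\to\infty$. Then $\eta\to\log_2\frac{2m+1}{m+1}<1$, while Eq. (16) bounds the fidelity with every separable state by $1/(2m+1)$. Theorem 1(c) is informative for $\eta\le0.32$, and this example shows that no such statement survives at one bit.

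To test small $\eta$, prepare this state with probability $t$ and a fixed product state otherwise. Give both fragments a classical flag that records the choice. This multiplies $\eta$ by $t$, so $\eta\to t\log_2\frac32$ for $m=1$. A separable state that raises the flag with probability $u$ has fidelity at most

$$\big(\sqrt{(1-t)(1-u)}+\sqrt{tu/3}\big)^2\le1-\tfrac23t .$$

The best constant in Theorem 1(c) therefore lies between 1.13 and 3.1.

The same state tests part (a). Consider the event that $\mathcal F_j$ has its flag raised and is found symmetric with $\mathcal S$. It has probability zero in $\rho^{i,x}$. In any product state its probability is at least half that of the flag. Equation (5) gives $\kappa_i\ge t/2$, so the linear rate in (a) is also optimal.

For general $m$, the binary test "flag raised and $\mathcal{SG}$ antisymmetric" separates the flagged state from every separable state by a relative entropy of at least $t\log_2(2m+1)-1$. Twice the conditional entanglement of mutual information is at least this large [13, Theorem 1.1]. That quantity is thus unbounded at arbitrarily small $\eta$.

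*A symmetric universe.* Let the system and the environment subsystems all be prepared in one Haar-random state $\phi\in\mathbb C^d$. Any $k$ of them are maximally mixed on the symmetric subspace, of dimension $\binom{d+k-1}k$. Thus $\epsilon=\log_2\frac{m+d}{m+1}$, which vanishes for large fragments. The observers agree on $\phi$, as Theorem 2 requires.

There is nevertheless no pointer basis. For a qubit, even an observer who knows $\phi$ predicts a measurement in a fixed basis with average probability only $3/4$. The dependence on $\gamma$ in Theorem 3 cannot be dropped.

## VII. Concluding remarks

Consensus does not have to be built into the state. A plateau that stays flat while the fragment size doubles already implies local measurements whose outcomes agree and exhaust what the fragments know. Its height decides whether the agreed state is pure. One more number, the mutual information between two fragments, certifies a pointer basis. All three conditions involve only von Neumann entropies, with no optimization over measurements. The guarantees are the same for a qubit and for a macroscopic object.

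These are existence theorems. The measurements may act collectively on a whole fragment, and we have not shown that they can be performed efficiently. The constants in Theorem 3 are large and have not been optimized. The largest rise of the plateau that still forces a dimension-independent overlap with separable states lies between 0.32 and 1 bit, and its value remains open.

---

# Supplementary material

We first prove the three estimates used for Theorem 1, and then Theorem 3. In the first three sections $\rho>0$. The analytic functions there are finite sums of terms $c\,e^{\lambda z}$ with real $\lambda$. They are bounded on vertical strips, so the maximum principle applies.

## The plateau and the recovery maps

**Proof of Lemma 1.** We use an interpolating family of the kind introduced for recoverability bounds [22,23]. Put $\rho_i=\rho_{\mathcal{SF}_i}$ and

$$G(z)=\rho_i^{z}\sigma_i^{-z}\sigma^{z}\rho^{1/2-z},\qquad g(z)=\mathrm{tr}\,\rho^{1/2}G(z).$$

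On the line $\mathrm{Re}\,z=0$, $G$ is $\rho^{1/2}$ multiplied by unitaries, so $\|G\|_2=1$. For $z=\frac12+\mathrm it$, tracing out the other fragments gives

$$\|G\|_2^2=\mathrm{tr}\,\rho_i\,\sigma_i^{-1/2-\mathrm it}\,\sigma\,\sigma_i^{-1/2+\mathrm it}=\mathrm{tr}_{\mathcal{SF}_i}\,\rho_i=1 .$$

Hence $|g|\le1$ on the strip $0\le\mathrm{Re}\,z\le\frac12$, and $u=1-\mathrm{Re}\,g$ is nonnegative and harmonic there. Moreover $g(0)=1$ and

$$g'(0)=\mathrm{tr}\,\rho\,(\ln\rho_i-\ln\sigma_i+\ln\sigma-\ln\rho)=-\eta_i\ln2 .$$

The map $w=\tan\pi(z-\frac14)$ takes the open strip onto the unit disk. For real $0<z<\frac14$, Harnack's inequality gives

$$u(z)\ge\frac{1-|w|}{1+|w|}\,u(\tfrac14)=\tan(\pi z)\,u(\tfrac14).$$

Dividing by $z$ and letting $z\to0$, we find $u(\frac14)\le\eta_i\ln2/\pi$.

Now let $Q_i=\sigma_i^{-1/4}\rho_i^{1/2}\sigma_i^{-1/4}$, so that $\langle Q_i,Q_i\rangle_i=1$. Two applications of the Cauchy–Schwarz inequality, together with Eq. (7), give

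$$|g(\tfrac14)|^2\le\|G(\tfrac14)\|_2^2=\langle Q_i,Q\rangle=\langle Q_i,\Phi_iQ\rangle_i\le\langle Q,\Phi_iQ\rangle^{1/2}.$$

Thus $\langle Q,\Phi_iQ\rangle\ge[1-u(\frac14)]^4\ge1-4\eta_i\ln2/\pi$. Averaging over $i$ completes the proof. ∎

## Correlations between two fragments

**Proof of Eq. (9).** Bounds of this kind are known from the theory of quantum maximal correlation (cf. Ref. [24]). We include a proof. Set

$$A_z=\sigma_i^zA\sigma_i^{-z},\qquad B_z=\sigma_j^{-z}B\sigma_j^z,\qquad \varphi(z)=\mathrm{tr}\,\sigma A_zB_z.$$

The operators $A_z$ and $B_z$ commute. On $\mathrm{Re}\,z=\frac14$,

$$|\varphi|\le\|\sigma^{1/2}B_z\|_2\|A_z\sigma^{1/2}\|_2=\|\sigma_j^{1/4}B\sigma_j^{1/4}\|_2\,\|\sigma_i^{1/4}A\sigma_i^{1/4}\|_2 ,$$

where the last two norms are taken on $\mathcal F_j$ and $\mathcal F_i$. On $\mathrm{Re}\,z=-\frac14$, the other ordering gives $|\varphi|\le\|\sigma^{1/2}A_z\|_2\|B_z\sigma^{1/2}\|_2$, which has the same value. The bound therefore holds at $z=0$. ∎

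## From inner products to states

**Proof of Lemma 3.** Expanding $\sum_x(q_x-\hat q)L_x(q_x-\hat q)\ge0$ gives

$$\hat q^2\le\sum_xq_x^2\otimes L_x . \tag{S1}$$

In particular, $r=v-\mathrm{tr}\,\sigma\hat q^2\ge0$.

For Eq. (12), write the Hermitian matrices $\xi=\rho^{1/2}$ and $y=\sigma^{1/4}\hat q\sigma^{1/4}$ in an eigenbasis of $\mathbb 1_{\mathcal S}\otimes\sigma$, with eigenvalues $\lambda_a$. Put

$$c_{ab}=\tfrac12\big[(\lambda_a/\lambda_b)^{1/4}+(\lambda_b/\lambda_a)^{1/4}\big]\ge1.$$

Symmetrizing in $a,b$ gives

$$\mathrm{tr}\,\sigma\hat q^2=\sum_{ab}(2c_{ab}^2-1)|y_{ab}|^2,\qquad \mathrm{Re}\,\mathrm{tr}\,\rho^{1/2}\hat q\sigma^{1/2}=\sum_{ab}c_{ab}\,\mathrm{Re}\,\bar\xi_{ab}y_{ab},$$

while $\langle Q,\hat q\rangle=\sum_{ab}\mathrm{Re}\,\bar\xi_{ab}y_{ab}$.

The left side of Eq. (12) equals $1+v-2\,\mathrm{Re}\,\mathrm{tr}\,\rho^{1/2}\hat q\sigma^{1/2}$. With $C=1+2^{-1/2}$, the right side minus the left side is therefore

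$$\frac r{\sqrt2}+\sum_{ab}\left[\frac{|\xi_{ab}|^2+(2c_{ab}^2-1)|y_{ab}|^2}{\sqrt2}-2(C-c_{ab})\,\mathrm{Re}\,\bar\xi_{ab}y_{ab}\right].$$

Each bracket is a nonnegative quadratic form, because

$$\tfrac12(2c^2-1)-(C-c)^2=(2+\sqrt2)(c-1)\ge0.$$

For Eq. (13), we may assume $v>0$. Let $\varphi(z)=\mathrm{tr}\,\rho^{1/2}\sigma^{1/2-z}\hat q\sigma^z$, so that $\varphi(\frac14)=\langle Q,\hat q\rangle$. For real $t$ put $B=\sigma^{1/2-\mathrm it}\hat q\sigma^{\mathrm it}$. By Eq. (S1),

$$BB^\dagger\le\sum_xq_x^2\otimes\sigma^{1/2-\mathrm it}L_x\sigma^{1/2+\mathrm it}=v\,\tau_t,$$

where $\tau_t$ is a normalized separable state. Hence

$$|\varphi(\mathrm it)|^2\le\|\rho^{1/2}B\|_1^2\le v\,\mathrm{Fid}(\rho,\tau_t).$$

Since $\varphi(\frac12+\mathrm it)=\overline{\varphi(\mathrm it)}$, the same bound holds on the other edge of the strip. The maximum principle gives Eq. (13). ∎

## Construction of the pointer basis

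We need a geometric fact: if the states of a pure ensemble can be estimated well from one copy, they lie near an orthonormal basis.

**Lemma 4.** *Let $\{p_x,\phi_x\}$ be a finite ensemble of pure states in $\mathbb C^d$. Let $\{L_y\}$ be a POVM with pure guesses $\psi_y$, and put*

$$\mu_x=\sum_y\langle\phi_x|L_y|\phi_x\rangle\,P^2(\phi_x,\psi_y),\qquad\mu=\sum_xp_x\mu_x .$$

*Then some orthonormal basis satisfies $\sum_xp_x\min_nP^2(\phi_x,s_n)\le43\mu$.*

*Proof.* The angle $\theta=\arccos|\langle\phi|\phi'\rangle|$ is a metric on pure states, and $P=\sin\theta$. Write $\pi_x(y)=\langle\phi_x|L_y|\phi_x\rangle$. For two members of the ensemble,

$$\cos\theta\le\sum_y\sqrt{\pi_x(y)\pi_{x'}(y)},\qquad \sin\theta\le P(\phi_x,\psi_y)+P(\phi_{x'},\psi_y)\ \text{ for every }y.$$

Multiplying and using the Cauchy–Schwarz inequality gives

$$\sin\theta\cos\theta\le\sqrt{\mu_x}+\sqrt{\mu_{x'}}. \tag{S2}$$

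*Clustering.* Go through the states in order of increasing $\mu_x$. Call $x$ a center, and set $c(x)=x$, if its angle to every earlier center exceeds $\pi/4$. Otherwise assign it to an earlier center $c(x)$ within that angle. In both cases $\mu_{c(x)}\le\mu_x$, and Eq. (S2) gives

$$P^2(\phi_x,\phi_{c(x)})\le8\mu_x. \tag{S3}$$

If $w_c$ is the total probability assigned to the center $c$, then $\sum_cw_c\mu_c\le\mu$.

*Distinguishing the centers.* Group the outcomes $y$ according to the center nearest to $\psi_y$. This gives a POVM $\{A_c\}$. An outcome not grouped with $c$ has $\psi_y$ at an angle of at least $\pi/8$ from $\phi_c$. By Markov's inequality, the numbers $t_c=\langle\phi_c|A_c|\phi_c\rangle^{1/2}$ satisfy

$$\sum_cw_ct_c^2\ge1-\mu',\qquad\mu'=\mu/\sin^2(\pi/8).$$

Let $J$ consist of the $d$ centers of largest weight, or of all centers if there are fewer. Since $t_c^2\le1$ and $\sum_ct_c^2\le\sum_c\mathrm{tr}A_c=d$, the weight of $J$ is at least $\sum_cw_ct_c^2\ge1-\mu'$. Hence

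$$\Sigma=\sum_{c\in J}w_ct_c^2\ge1-2\mu'.$$

*Orthogonalizing.* Remove from $J$ any center with $t_c=0$. Choose orthonormal vectors $|c\rangle\in\mathbb C^d$ for $c\in J$, and define

$$W=\sum_{c\in J}t_c^{-1}A_c|\phi_c\rangle\langle c|,\qquad B=\sum_{c\in J}w_ct_c|\phi_c\rangle\langle c| .$$

Then $WW^\dagger\le\sum_cA_c=\mathbb 1$ and $\mathrm{tr}\,W^\dagger B=\Sigma$, so $\|B\|_1\ge\Sigma$. The polar decomposition supplies a unitary $U$ with $\mathrm{tr}\,U^\dagger B=\|B\|_1$. For the orthonormal vectors $|s_c\rangle=U|c\rangle$,

$$\Sigma\le\sum_{c\in J}w_ct_c|\langle s_c|\phi_c\rangle|\le\Big(\Sigma\sum_{c\in J}w_c|\langle s_c|\phi_c\rangle|^2\Big)^{1/2}.$$

Complete these vectors to a basis. Then $\sum_cw_c\min_nP^2(\phi_c,s_n)\le1-\Sigma\le2\mu'$. Combining this with Eq. (S3) gives the constant $\big(\sqrt8+\sqrt2/\sin\frac\pi8\big)^2<43$. ∎

**Proof of Theorem 3.** Take the POVMs $M^i_x$ and the states $\phi^i_x$ of Theorem 2, and put $k=6.2\epsilon$. The Fawzi–Renner theorem [25] provides a channel $\mathcal R$ from $\mathcal S$ to $\mathcal{SF}_2$ such that

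$$\mathrm{Fid}\big(\rho_{\mathcal{SF}_1\mathcal F_2},\,\mathcal R(\rho_{\mathcal{SF}_1})\big)\ge2^{-\gamma}\ge1-\gamma\ln2 .$$

Define a POVM on the system by $L_y=\mathcal R^\dagger(\mathbb 1_{\mathcal S}\otimes M^2_y)$, and set

$$\Lambda=\sum_{xy}P^2(\phi^1_x,\phi^2_y)\,M^1_x\otimes M^2_y,\qquad\Lambda_x=\sum_yP^2(\phi^1_x,\phi^2_y)\,L_y .$$

These operators lie between $0$ and $\mathbb 1$. By Eq. (15), the expectation of $\Lambda$ in the true state is at most $4k$. Its expectation in the recovered state is $\sum_xp_x\,\mathrm{tr}\,\rho_{\mathcal S|x}\Lambda_x$, where $x$ is the outcome of observer 1. Equation (5) therefore gives

$$\Big(\sum_xp_x\,\mathrm{tr}\,\rho_{\mathcal S|x}\Lambda_x\Big)^{1/2}\le2\sqrt k+\sqrt{\gamma\ln2}.$$

By Eqs. (5) and (14), replacing each $\rho_{\mathcal S|x}$ with $\phi^1_x$ adds at most $\sqrt k$. Lemma 4 thus applies to the ensemble $\{p_x,\phi^1_x\}$ with guesses $\phi^2_y$, and with $\sqrt\mu\le3\sqrt k+\sqrt{\gamma\ln2}$. Let $\{|s_n\rangle\}$ be the resulting basis.

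Observer $i$ predicts the label $n(x_i)$ of the basis vector closest to $\phi^i_{x_i}$. The error probability is $e_i=\mathbb E\,P^2(\rho_{\mathcal S|x_i},s_{n(x_i)})$. For every pair of outcomes,

$$P(\rho_{\mathcal S|x_i},s_{n(x_i)})\le P(\rho_{\mathcal S|x_i},\phi^i_{x_i})+P(\phi^i_{x_i},\phi^1_{x_1})+\min_nP(\phi^1_{x_1},s_n).$$

Taking root-mean-square averages, we conclude that

$$\sqrt{e_i}\le3\sqrt k+\sqrt{43}\,\big(3\sqrt k+\sqrt{\gamma\ln2}\big)\le57\sqrt\epsilon+6\sqrt\gamma .\qquad∎$$
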